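# Edge phase fluctuations and condensate fraction of ultracold bosonic atoms in a one-dimensional harmonic trap

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the exact ground state of $N$ harmonically trapped bosons in one dimension with contact coupling $g$. For $N\le100$, Marchukov and Fischer found numerically a peak in the phase fluctuations, with height roughly proportional to the degree of fragmentation. We prove, without orbital truncation, that the peak exists for every $N\ge2$ and $g>0$. At fixed $g$, we show that the degree of fragmentation is $N^{-1/3+o(1)}$, whereas the phase fluctuations at the edge of the cloud are at least of order $N^{-2/15}$. Their ratio therefore diverges. We also prove complete Bose–Einstein condensation in the Thomas–Fermi regime up to $g=N^{1/2-\delta}$, for any $\delta>0$. For $N^{1/8}\le g\le N^{1/2-\delta}$, a peak of height at least of order one coexists with complete condensation.

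## I. Introduction

Bogoliubov's description of a Bose gas assumes that one orbital holds almost all particles. In an infinite one-dimensional (1D) system this fails even at zero temperature [1]. In a trap, the outcome depends on the size of the cloud. Petrov, Shlyapnikov and Walraven [2] predicted bulk phase fluctuations of order $\sqrt\gamma$ times a logarithm, where $\gamma$ is the Lieb–Liniger parameter. Inhomogeneous Luttinger liquid theory [3] extends this picture to arbitrary coupling. These effective descriptions break down at the edge of the cloud, which can behave like a gas of free fermions [4].

Marchukov and Fischer [5] treated the whole cloud with the multiconfigurational time-dependent Hartree method, using four or five orbitals. They defined phase fluctuations from the single-particle density matrix and found a peak in position space. Its height was nearly proportional to the fraction of atoms outside the leading orbital.

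Much less has been proved. Lieb, Seiringer and Yngvason [6] derived the energy and density of elongated gases in all coupling regimes. Their proof of condensation, however, covers only bounded $gN$. Condensation has since been proved in three dimensions, for soft potentials in a Thomas–Fermi scaling [7] and, in a recent preprint, for dilute hard spheres in the thermodynamic limit [8]. We know of no such proof for the trapped 1D gas at fixed $g$ and $N\to\infty$.

Here we prove that the peak of Ref. [5] is a property of the exact ground state. We then determine the degree of fragmentation up to a subpolynomial factor, and show that the peak is parametrically higher. The main tool is a log-concavity property of the ground state. The proofs are in the appendices.

## II. Many-Body Formalism

In oscillator units, where $g$ is the $g_0$ of Ref. [5], the Hamiltonian is

$$
H_N=\sum_{i=1}^N\Big(-\tfrac12\partial_i^2+\tfrac12z_i^2\Big)+g\sum_{i<j}\delta(z_i-z_j),\qquad 0<g<\infty .
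$$

Let $\Psi_N>0$ be its normalized ground state, with energy $E_N$. It is also the ground state without symmetry constraint, so trial states need not be symmetrized. The symbols $\mathbb P$ and $\mathbb E$ refer to the distribution $\Psi_N^2$ with positions ordered, $z_1\le\dots\le z_N$. We write $\bar z_k=\mathbb Ez_k$ and

$$
\mu=E_N-E_{N-1},\qquad R=\sqrt{2\mu}\ge1,\qquad m(x)=\mu-\tfrac12x^2 .
$$

Removing an atom at $x$ gives the $(N-1)$-particle vector $\phi_x=\hat\psi(x)\Psi_N=\sqrt N\,\Psi_N(x,\cdot)$. The single-particle density matrix is $\rho^{(1)}(x,x')=\langle\phi_x,\phi_{x'}\rangle$, and the density is $\rho(x)=\|\phi_x\|^2$. The largest eigenvalue of $\rho^{(1)}$ is $Nn_1$. Following Ref. [5], we call $1-n_1$ the *degree of fragmentation*. On the bosonic $(N-1)$-particle space we set

$$
\mathcal E=H_{N-1}-E_{N-1},\qquad Q=1-|\Psi_{N-1}\rangle\langle\Psi_{N-1}| .
$$

**Lemma 1.** *Let $S(z)=\frac g2\sum_{i<j}|z_i-z_j|$. The function $\ln\Psi_N+\frac12|z|^2-S$ is concave on $\mathbb R^N$. It is also supermodular, meaning that its mixed second derivatives are nonnegative as distributions. Moreover, $E_N$ is convex in $N$.*

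On the convex set of ordered configurations $S$ is linear, so $-\nabla^2\ln\Psi_N^2\ge2$ there. The Gaussian concentration and Poincaré inequalities for such measures [9,10] give

$$
\mathbb P\big(\pm(z_k-\bar z_k)\ge s\big)\le e^{-s^2},\qquad \mathcal E\ge Q. \tag{1}
$$

Throughout, $c$ and $C$ denote positive absolute constants. The *Thomas–Fermi regime* is the range

$$
A/N\le g\le\sqrt{N/A}, \tag{2}
$$

where $A$ is a sufficiently large absolute constant.

## III. Definition of Phase Fluctuations

We adopt the definition of Ref. [5], writing $D(x,x')$ for its $\langle\hat{\delta\phi}^2_{xx'}\rangle$. With the unit vectors $\chi_x=\phi_x/\|\phi_x\|$,

$$
D(x,x')=-2\ln\frac{\rho^{(1)}(x,x')}{\sqrt{\rho(x)\rho(x')}}=-2\ln\langle\chi_x,\chi_{x'}\rangle\ \ge\ \|\chi_x-\chi_{x'}\|^2 . \tag{3}
$$

The peak height is $\Phi^2=\sup D$.

For a symmetric function $u\ge0$ of $N-1$ positions, let $[u]$ be the measure that $u^2$ induces on ordered configurations. Then $\|u-u'\|=d([u],[u'])$, where $d(\alpha,\beta)=\|\sqrt\alpha-\sqrt\beta\|_2$ is the Hellinger distance. Its square is jointly convex, and Markov evolutions do not increase it.

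We use the Markov semigroup $P_t=\Psi_{N-1}^{-1}e^{-t\mathcal E}\Psi_{N-1}$. Jensen's inequality gives $[u]P_t=[u_t]$ with $u_t\ge e^{-t\mathcal E}u$ and $\|u_t\|=\|u\|$. Hence

$$
d^2([u],[u]P_t)\le2t\,\langle u,\mathcal Eu\rangle . \tag{4}
$$

By Lemma 1, $P_t$ is the diffusion associated with a log-concave measure on a convex set. Such a space satisfies the curvature condition $\mathrm{RCD}(0,\infty)$. The Hellinger–Wasserstein inequality of Luise and Savaré [11] therefore applies. In our time normalization it gives, for ordered configurations $y,y'$,

$$
d^2(\delta_yP_t,\delta_{y'}P_t)\le\frac{|y-y'|^2}{4t}. \tag{5}
$$

## IV. Results

The bulges found in Ref. [5] lie on the line $x'=-x$. We first show that a peak on this line is always present.

**Theorem 1.** *For all $N\ge2$ and $g>0$, we have $\chi_x\to\Psi_{N-1}$ as $x\to\pm\infty$. The function $D(x,-x)$ is positive for $x\ne0$ and vanishes at $0$ and at infinity. It therefore attains a positive maximum at finite $x$.*

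In particular, the limit $D_\infty(x)=\lim_{|x'|\to\infty}D(x,x')=-2\ln\langle\chi_x,\Psi_{N-1}\rangle$ exists. Its average controls the fragmentation.

**Theorem 2.** *In the regime (2), put $\varepsilon=g/R+(\ln R/R)^2$. Then $N=\frac{2R^3}{3g}\,[1+O(\varepsilon)]$ and*

$$
1-n_1\ \le\ \frac1N\int\rho\,\big(1-e^{-D_\infty}\big)\,dx\ \le\ \varepsilon\,e^{C\sqrt{\ln R}} . \tag{6}
$$

At the trap center $\gamma=2(g/R)^2$, so (6) has the power of $\gamma$ predicted in Ref. [2]. It implies $n_1\to1$ whenever $gN\to\infty$ and $g\le N^{1/2-\delta}$. The weak-coupling regime itself ends at $g\sim N^{1/2}$.

The proof rests on a simple observation. Deleting the $j$-th or the $k$-th atom of one ordered configuration gives two configurations that differ only by a shift of the intermediate atoms through one spacing. By (5), a short imaginary-time evolution makes them nearly indistinguishable. By (4), the same evolution hardly changes a state in which the removal point has been smeared. We iterate over length scales. A related reassignment of labels along a chain of atoms appears in Ref. [8].

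The third result is a local lower bound, which grows toward the edge.

**Theorem 3.** *There is an absolute constant $C_*$ with the following property. Suppose $x_0\ge R/2$ and*

$$
m(x_0)\ge M_*:=C_*\max\{g^2,\ R^{4/5}g^{-2/5}\}.
$$

*Then some $x$ with $|x-x_0|\le[g^2m(x_0)]^{-1/4}$ satisfies*

$$
\min\{D(x,-x),\ D(x,0),\ D_\infty(x)\}\ \ge\ \frac{c\,g}{\sqrt{m(x_0)}} .
$$

*If $m(3R/4)\ge M_*$, then also $N(1-n_1)\ge cR^2$.*

Now let $g\ge N^{-1/4}$ in the regime (2). Theorem 2 gives $R\asymp(gN)^{1/3}$, so $m(3R/4)\ge M_*$ and $\varepsilon\le C(g/R)\ln^2R$. Choosing $m(x_0)=M_*$ yields our main result.

**Corollary.** *In the regime (2) with $g\ge N^{-1/4}$,*

$$
c\Big(\frac{g^2}{N}\Big)^{1/3}\le1-n_1\le\Big(\frac{g^2}{N}\Big)^{1/3}e^{C\sqrt{\ln N}},
\qquad
\Phi^2\ge c\min\Big\{1,\Big(\frac{g^8}{N}\Big)^{2/15}\Big\}.
$$

At fixed $g$, therefore,

$$
\frac{\Phi^2}{1-n_1}\ \ge\ N^{1/5-o(1)} .
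$$

The lower bound on $\Phi^2$ is realized within $O(N^{-1/15})$ oscillator lengths of $x=R$. By contrast, (6) and Markov's inequality give $D(x,x')\le N^{-1/3+o(1)}$ for all but a vanishing fraction of pairs drawn from the density. For $N^{1/8}\le g\le N^{1/2-\delta}$, we have $\Phi^2\ge c$ although $n_1\to1$.

## V. Discussion

The peak of Ref. [5] does not arise from truncating the orbital basis. Its near proportionality to $1-n_1$, observed there by varying $g$ at mesoscopic $N$, does not hold uniformly in $N$. Fragmentation is an average over all atoms, whereas the peak height is sensitive to a dilute edge layer containing a vanishing fraction of them.

Our bounds have three limitations. First, Ref. [2] suggests a logarithm in place of $e^{C\sqrt{\ln N}}$, which we have not reached. Second, we prove no matching upper bound on $\Phi^2$, nor that the global maximum lies at the edge. A heuristic evaluation of $g/\sqrt m$ at the boundary-layer scale $m\sim R^{2/3}$ suggests the exponent $1/9$ in place of $2/15$. Third, the constants are not optimized, so Theorems 2 and 3 cannot be compared numerically with data at $N\le100$. Lemma 1 and Theorem 1 hold at every $N$ and can be used to check such calculations.

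## Appendix A: Structure of the ground state

### Proof of Lemma 1

Let $b=\nabla S$. It is constant for each ordering of the coordinates, and $|b|$ is the same for all orderings. Since $\frac12\Delta S=g\sum_{i<j}\delta(z_i-z_j)$, the Feynman–Kac, Tanaka and Girsanov formulas give

$$
e^{-tH_N}e^{-|z|^2/2}=e^{S+t|b|^2/2}f_t,\qquad f_t(z)=\mathsf E_z\Big[e^{-\frac12\int_0^t|X_s|^2ds}f_0(X_t)\Big].
$$

Here $X$ is Brownian motion with drift $b$, and $f_0=e^{-S-|z|^2/2}$. Because $b$ is bounded and continuous almost everywhere, the Girsanov densities of the Euler scheme for $X$ converge in $L^2$. Thus $f_t$ is the pointwise limit, as $\tau\to0$, of $t/\tau$ iterations of

$$
f\ \longmapsto\ e^{-\tau|z|^2/2}\,\big(e^{\tau\Delta/2}f\big)\big(z+\tau b(z)\big). \tag{7}
$$

Call $f$ admissible if $\ln f+\frac12|z|^2$ is symmetric, concave and supermodular. The function $f_0$ is admissible. We show that (7) preserves admissibility.

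The function $h=\ln(e^{\tau\Delta/2}f)$ is smooth and symmetric. It satisfies $\nabla^2h\le-1/(1+\tau)$, because marginals of log-concave functions are log-concave [9]. It is supermodular, because marginals of log-supermodular functions are log-supermodular [12].

By symmetry, $h(z+\tau b(z))$ extends continuously across the planes $z_i=z_j$. Off these planes, its Hessian is a translate of that of $h$. On such a plane, its Hessian has the singular part

$$
\alpha\,\delta(z_i-z_j)\,(e_i-e_j)(e_i-e_j)^{T}.
$$

Here $\alpha$ is the value of $(\partial_i-\partial_j)h$ at a point whose $i$-th coordinate exceeds its $j$-th. Symmetry and concavity of $h$ give $\alpha\le0$. The singular part is thus negative semidefinite with nonnegative off-diagonal entries. Since $\tau+1/(1+\tau)\ge1$, the image under (7) is admissible.

Admissibility survives the limits $\tau\to0$ and, after normalization, $t\to\infty$. This proves the statements about $\Psi_N$.

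For the energies, put

$$
Y_t^{(N)}=e^{|z|^2/2+Nt/2}\,e^{-tH_N}e^{-|z|^2/2}=\mathsf E_z\,e^{-g\sum_{i<j}L^{ij}_t}.
$$

The $L_t^{ij}$ are the collision local times of independent Ornstein–Uhlenbeck processes. This function is invariant under a common translation of all coordinates. At fixed $t$, an atom started at $x\to\pm\infty$ meets no other, so $Y_t^{(N)}(x,y)\to Y_t^{(N-1)}(y)$. The same holds for two atoms sent to opposite infinities.

Let $x_-<x<y_1<\dots<y_{N-1}<x'<x_+$. Since $S$ is linear on ordered configurations, supermodularity gives

$$
Y_t^{(N+1)}(x,y,x')\,Y_t^{(N+1)}(x_-,y,x_+)\le Y_t^{(N+1)}(x_-,y,x')\,Y_t^{(N+1)}(x,y,x_+).
$$

Sending $x_\pm\to\pm\infty$ gives $Y_t^{(N+1)}(x,y,x')\,Y_t^{(N-1)}(y)\le Y_t^{(N)}(y,x')\,Y_t^{(N)}(x,y)$. Comparing decay rates as $t\to\infty$ yields $E_{N+1}+E_{N-1}\ge2E_N$. ∎

### Proof of Theorem 1

Let $s_t(x,y)=\ln[Y_t^{(N)}(x,y)/Y_t^{(N-1)}(y)]$, which tends to $0$ as $x\to\pm\infty$. By supermodularity, the difference quotients in $y_j$ of $s_t-\frac g2|x-y_j|$ increase with $x$. They therefore lie between their limits $-g/2$ and $g/2$.

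Now let $t\to\infty$. With $Y^{(N)}=e^{|z|^2/2}\Psi_N$ and $s=\ln[Y^{(N)}/Y^{(N-1)}]$, we obtain

$$
|\partial_{y_j}s|\le g,\qquad \partial_{y_j}s\le0\ \text{ for }y_j<x .
$$

For $x>\max_jy_j$, translation invariance gives $\sum_j|\partial_{y_j}s|=\partial_xs$. In this range $s$ is concave in $x$, by Lemma 1.

The function $Y^{(N)}$ grows at most polynomially. Indeed, dropping the interaction gives $Y^{(N)}(z)\le e^{tE_N}\mathsf E_zY^{(N)}(Z_t)$ for the Ornstein–Uhlenbeck process $Z$. At $e^t=2+|z|$, this expectation is bounded in $z$ by Cauchy–Schwarz and Mehler's formula.

It follows that $\partial_xs\to0$, and hence $\nabla_ys\to0$, as $x\to\infty$. For any fixed $y^0$, the vector $\chi_x(y)$ is proportional to $\Psi_{N-1}(y)e^{s(x,y)-s(x,y^0)}$. The exponential tends to $1$ and is bounded by $e^{g\sum_j|y_j-y_j^0|}$. Dominated convergence gives $\chi_x\to\Psi_{N-1}$. Reflection gives the limit $x\to-\infty$.

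Finally, for $x\ne0$, the function $\chi_x$ has a contact cusp at $y_1=x$ and $\chi_{-x}$ does not. Thus $D(x,-x)>0$. ∎

## Appendix B: Local energy inequalities

Let $T(x)=\|\partial_x\phi_x\|^2$ and $\rho_2(x)=\|\hat\psi(x)^2\Psi_N\|^2$. Let $N_I$ be the number of atoms in an interval $I$. We use three variational inequalities, with real Lipschitz test functions.

*Insertion.* Use the trial state $\varphi(x,z)\Psi_N(z)$ and the bound $E_{N+1}\ge E_N+\mu$. This gives

$$
\mathbb E\Big\{\int\Big(\tfrac12|\nabla_{x,z}\varphi|^2-m\varphi^2\Big)dx+g\sum_j\varphi(z_j,z)^2\Big\}\ge0 . \tag{8}
$$

*Localization.* The state $\zeta(x)\phi_x$ has excess energy $\frac12\int\zeta'^2\rho$. Drop $\mathcal E\ge0$ and use $\|\partial_x(\zeta\phi_x)\|^2\ge\frac12\zeta^2T-\zeta'^2\rho$. This gives

$$
\int\zeta^2\big(\tfrac14T+g\rho_2-m\rho\big)\le\int\zeta'^2\rho . \tag{9}
$$

*Removal.* Let $a_f=\int f\hat\psi$ and $\mathcal K=H-E_N-\mu(\hat N-N)$. By Lemma 1, $\mathcal K\ge0$. The double-commutator identity reads

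$$
\langle a_f^\dagger\mathcal Ka_f\rangle+\langle a_f\mathcal Ka_f^\dagger\rangle=\int\big[\tfrac12f'^2+(2g\rho-m)f^2\big].
$$

For $f$ supported in $[-R,R]$, it gives

$$
\langle a_f\Psi_N,\mathcal E\,a_f\Psi_N\rangle\le\int\big(\tfrac12f'^2+2g\rho f^2\big). \tag{10}
$$

We combine these with a Bogoliubov-type estimate in small Neumann boxes, in the spirit of Ref. [13].

**Lemma 2.** *Let $I$ have length $\ell$, with $g\ell\le1/8$. For $0\le a\le1/(100\ell^2)$ and $\kappa=a\ell/g$,*

$$
\int_I\big(\tfrac18T+g\rho_2\big)\ge\mathbb E\Big[\Big(2a-\frac{2g}\ell\Big)N_I-a\kappa+a\big(\sqrt{N_I}-\sqrt\kappa\big)^2\Big].
$$

*Proof.* Conditioning on the atoms outside $I$, it suffices to treat a normalized $k$-boson state $\Theta$ in $I$. Let $a_j$, $j\ge0$, annihilate the cosine modes, with mean occupations $\nu_j$. Put $\mathcal T=\int_IT=\sum_j(\pi j/\ell)^2\nu_j$.

Cauchy–Schwarz gives $\ell\int_I\rho_2\ge\|\sum_ja_j^2\Theta\|^2$. Furthermore,

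$$
\|a_0^2\Theta\|^2\ge k(k-1)-2k\sum_{j\ge1}\nu_j,\qquad
|\langle a_0^2\Theta,a_j^2\Theta\rangle|\le k\sqrt{\nu_j(\nu_j+1)}\quad(j\ge1).
$$

We also have $\sum_{j\ge1}\nu_j\le\ell^2\mathcal T/\pi^2$ and $\sum_{j\ge1}\sqrt{\nu_j}\le\ell\sqrt{\mathcal T/6}$. Therefore

$$
g\int_I\rho_2\ge\frac g\ell k(k-1)-\frac{4gk\ell}{\pi^2}\mathcal T-\frac{\mathcal T}{16}-\frac83g^2k^2 .
$$

If $gk\ell\le1/8$, this gives $\frac18\mathcal T+g\int_I\rho_2\ge\frac g\ell k(k-\frac43)$. The claim then follows from

$$
\frac g\ell k^2=2ak-a\kappa+\frac g\ell(k-\kappa)^2\ge2ak-a\kappa+a(\sqrt k-\sqrt\kappa)^2 .
$$

Otherwise $k\ge2$, and we lower $g$ to $1/(8k\ell)$. This gives the lower bound $k/(24\ell^2)\ge3ak$, which exceeds the claimed one. ∎

**Lemma 3.** *Let $\tilde m=\max\{m,\,C_0g^2,\,C_0R^{2/3}\}$ with $C_0$ a large constant, and let $\xi=\tilde m^{-1/2}$. The mean of $\rho$ over $I_x=[x-\xi(x),x+\xi(x)]$ is at most $24\,\tilde m(x)/g$.*

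*Proof.* The function $\tilde m$ is $R$-Lipschitz, so its relative variation over a few lengths $\xi$ is $O(C_0^{-3/2})$. Choose $x$ to maximize $\xi(x)\int_{I_x}\rho$. The doubled interval then contains mass at most $4\int_{I_x}\rho$.

Apply (9) with a trapezoid that equals $1$ on $I_x$ and is supported in the doubled interval. With $a=12\tilde m(x)$, this gives

$$
\int_{I_x}\big(\tfrac14T+g\rho_2\big)\le a\int_{I_x}\rho .
$$

Cut $I_x$ into 100 equal boxes. By Lemma 2, the left side is at least $\frac32a\int_{I_x}\rho-a^2|I_x|/g$. Hence $\xi\int_{I_x}\rho\le48/g$ at the maximum, and so everywhere. ∎

Taking $\zeta=1$ in (9) gives $\int x^2\rho\le NR^2$. At least $3N/4$ of the mass thus lies in $[-2R,2R]$, and Lemma 3 implies $gN\le CR(R^2+g^2)$. In the regime (2), we can therefore make $R$ as large and $g/R$ as small as needed by increasing $A$.

## Appendix C: Proof of Theorem 2

Define

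$$
m_0=\sqrt\varepsilon R^2,\qquad B=\{m\ge m_0\},\qquad \rho_0=m/g,\qquad \bar N_I=\int_I\rho_0,\qquad \eta=\varepsilon R^3/g .
$$

Then $m_0\ge R\ln R$, $m_0^2\ge gR^3$ and $\eta\ge R^2+R/g$. Cut the interval $B$ into $2^n$ equal boxes of length $\ell\in[1/(20R),1/(10R)]$.

### 1. Density and kinetic energy

By Lemma 3, the layer $|m|\le m_0$ has mass at most $Cm_0^2/(gR)=C\eta$. Inequality (9) with $\zeta=\min\{1,(-m)_+/m_0\}$ gives the same bound for the region $m<-m_0$. Using Lemma 3 also inside $B$, we have

$$
\int_{B^c}\rho\le C\eta,\qquad\int_B\frac\rho m\le\frac{CR}g . \tag{11}
$$

Next take $\zeta^2=1/\max\{m,m_0\}$ in (9). Since $\zeta'^2\le1/m$ on $B$,

$$
\int_B\frac1m\big(\tfrac14T+g\rho_2\big)\le N+C\eta .
$$

Apply Lemma 2 in each box with $a=\max_Im$. The resulting $\kappa_I\ge\bar N_I$ satisfy $\sum_I(\kappa_I-\bar N_I)\le R/g$. By (11), the terms containing $2g/\ell$ total at most $CR^2$. Hence

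$$
\frac1{8\mu}\int_BT+\sum_I\mathbb E\big(\sqrt{N_I}-\sqrt{\kappa_I}\big)^2\le\bar N_B-N+C\eta .
$$

On the other hand, (8) with $\varphi=\min\{1,m_+/m_0\}$ gives $N\ge\bar N_B-C\eta$. Therefore $N=2R^3/(3g)+O(\eta)$, which is the first assertion of the theorem. In particular $\eta\asymp\varepsilon N$. We also obtain

$$
\ell^2\int_BT+\sum_I\mathbb E\Big(\sqrt{N_I}-\sqrt{\bar N_I}\Big)^2\le C\eta . \tag{12}
$$

The sum in (12) can only decrease when boxes are merged.

### 2. Spacings

Let $G_k=z_{k+1}-z_k$. Call the rank $k$ *inner* if $m_k:=m(\bar z_k)\ge m_0/2$. We claim that

$$
\sum_{k\ \mathrm{inner}}\mathbb EG_k^2\le\frac{Cg\ln R}R,\qquad
\mathbb P(\text{a non-inner atom lies in }B)\le R^{-2}. \tag{13}
$$

For the second bound, apply (1) to the first non-inner rank on each side. Its mean position is at least $m_0/(2R)\ge\frac12\ln R$ away from $B$.

For the first bound, let $p_k$ be the density of $G_k$. Put $\theta_k=p_k(0)$ and $\theta_0=\theta_N=0$. Since $p_k$ is log-concave, its hazard rate is at least $\theta_k$. Thus

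$$
\mathbb EG_k\le1/\theta_k,\qquad \mathbb EG_k^2\le2\,\mathbb EG_k/\theta_k . \tag{14}
$$

Symmetry and concavity in Lemma 1 give $(\partial_{k+1}-\partial_k)\ln\Psi_N^2\le2g$ on ordered configurations. Taking the expectation and integrating by parts gives

$$
\theta_{k+1}-2\theta_k+\theta_{k-1}\le2g . \tag{15}
$$

Moving $z_k$ and $z_{k+1}$ symmetrically apart only shrinks the range of the other variables, so the same derivative bound gives $p_k(s)\le\theta_ke^{gs}$. The median of $G_k$ therefore exceeds $1/[4(\theta_k+g)]$, and

$$
\mathbb EG_k\ge\frac1{8(\theta_k+g)} . \tag{16}
$$

Fix an inner $k$. Put $r=20/\sqrt{m_k}$ and $q=\lfloor\sqrt{m_k}/(1000g)\rfloor\ge1$. Let $L=\min\{z_{k+q}-z_k,\,r\}$, with $L=r$ if $k+q>N$. Insert in (8) the function $\varphi=(x-z_k)(z_k+L-x)$ on $[z_k,z_k+L]$, extended by zero. By (1), the maximum of $|m-m_k|$ on this interval has mean at most $CR$. We obtain

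$$
\frac{m_k}{30}\,\mathbb EL^5\le\frac{r^3}2+\frac{gq\,r^4}{16}+CRr^5 .
$$

Since $m_k\ge\frac12R\ln R$, this gives $\mathbb P(L=r)\le\frac12$. In particular $k+q\le N$, and by reflection $k-q\ge1$. The variable $z_{k+q}-z_k$ is log-concave with median at most $r$, so its mean is at most $2r$.

By (15) and $\theta_{k-i}\ge0$, we have $\theta_{k+i}\le2\theta_k+2gi^2$ for $0\le i<q$. Summing (16) over these ranks gives

$$
2r\ge\frac q{16(\theta_k+gq^2)},\qquad\text{so}\qquad\theta_k\ge\frac{q\sqrt{m_k}}{640}-gq^2\ge\frac{c\,m_k}g .
$$

By (14), $\bar z_{k+1}-\bar z_k\le Cg/m_k$, so $m$ varies by at most $m_k/2$ between these points. Using (14) once more,

$$
\sum_{k\ \mathrm{inner}}\mathbb EG_k^2\le Cg\sum_{k\ \mathrm{inner}}\frac{\bar z_{k+1}-\bar z_k}{m_k}\le Cg\int_{m\ge m_0/4}\frac{dx}m\le\frac{Cg\ln R}R .
$$

### 3. Iteration over scales

Put $v_x=\phi_x/\sqrt{\rho_0(x)}$. For a partition of $B$ into equal intervals $J$ of length $\lambda$, each a union of boxes, define

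$$
\Delta_\lambda=\sum_J\min_u\int_J\|v_x-u\|^2\rho_0\,dx .
$$

For $\lambda=\ell$, take $u$ to be the box average of $\phi_x$ divided by $\min_I\sqrt{\rho_0}$. The Poincaré inequality and (12) give

$$
\Delta_\ell\le\ell^2\int_BT+N/m_0^2\le C\eta .
$$

For general $\lambda$, let $\zeta_J$ be the tent function of height $1$ on $J$, and let $x_J$ be the midpoint. Define the smeared state

$$
u_J=\frac{\int\zeta_J\phi_x\,dx}{\int\zeta_J\sqrt{\rho_0}\,dx}\ \ge0 .
$$

Concavity of $\rho_0$ gives $\rho_0\ge\zeta_J\rho_0(x_J)$ on $J$ and $\bar N_J\le\lambda\rho_0(x_J)$. Thus the denominator is at least $\frac25\lambda\sqrt{\rho_0(x_J)}$. It follows that $u_J$ is an average of $v_x$ with a probability density at most $\frac52\rho_0/\bar N_J$. By Jensen's inequality,

$$
\sum_J\int_J\|v_x-u_J\|^2\rho_0\,dx\le\tfrac72\Delta_\lambda . \tag{17}
$$

By (10), these states have small energy:

$$
\sum_J\bar N_J\langle u_J,\mathcal Eu_J\rangle\le C\sum_J\Big(\frac1{\lambda^2}+\frac g\lambda\int_J\rho\Big)\le\frac{CR^3}\lambda . \tag{18}
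$$

Now merge the intervals $J$ into intervals $J^*$ of length $\Lambda\lambda$. Write $z\setminus j$ for the ordered configuration with atom $j$ deleted. Define

$$
\alpha_J=\frac1{\bar N_J}\int_J[v_x]\,\rho_0\,dx=\mathbb E\,\frac1{\bar N_J}\sum_{z_j\in J}\delta_{z\setminus j},
\qquad
\beta_{J^*}=\mathbb E\,\frac1{N_{J^*}}\sum_{z_j\in J^*}\delta_{z\setminus j},
$$

where a configuration with $N_{J^*}=0$ contributes zero. Let $[u^*]=\beta_{J^*}P_t$. For $x\in J\subset J^*$, the triangle inequality and contraction under $P_t$ give

$$
\|v_x-u^*\|\le\|v_x-u_J\|+d([u_J],[u_J]P_t)+d([u_J],\alpha_J)+d(\alpha_JP_t,\beta_{J^*}P_t). \tag{19}
$$

We square (19) and integrate against $\rho_0$. The first and third terms contribute at most $C\Delta_\lambda$, by (17) and convexity of $d^2$. The second contributes at most $CtR^3/\lambda$, by (4) and (18).

For the fourth term, note that for $j<k$

$$
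|(z\setminus j)-(z\setminus k)|^2=\sum_{i=j}^{k-1}G_i^2 .
$$

If both atoms lie in $J^*$, this is at most $\Sigma_{J^*}$, the sum of the squared spacings contained in $J^*$. Convexity of $d^2$ and (5) then give

$$
d^2(\alpha_JP_t,\beta_{J^*}P_t)\le2\,\mathbb E\Big(\sqrt{N_J/\bar N_J}-1\Big)^2+2\,\mathbb E\min\Big\{2,\frac{\Sigma_{J^*}}{4t}\Big\}.
$$

The first term on the right accounts for replacing $\bar N_J$ by $N_J$. It also covers configurations with $N_J=0$. Multiply by $\bar N_J$ and sum, using (12), (13) and $\bar N_{J^*}\le\Lambda\lambda\mu/g$. The result is at most $C\eta+C\Lambda\lambda R\ln R/t$.

With the choice $t=\lambda\sqrt{\Lambda\ln R}/R$, and since $R^2\le\eta$, we arrive at

$$
\Delta_{\Lambda\lambda}\le C\Delta_\lambda+C\eta\sqrt{\Lambda\ln R}.
$$

The $2^n\le40R^2$ boxes can be merged into $B$ in at most $\lceil\sqrt n\,\rceil$ steps, each with $\Lambda\le2^{\lceil\sqrt n\,\rceil}$. Hence $\Delta_{|B|}\le\eta\,e^{C\sqrt{\ln R}}$.

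Finally, use $Q\le\mathcal E$ and (11), together with (17) and (18) for $J=B$:

$$
\int\|Q\phi_x\|^2dx\le C\eta+7\Delta_{|B|}+2\bar N_B\langle u_B,\mathcal Eu_B\rangle\le\varepsilon N e^{C\sqrt{\ln R}} .
$$

Here $\|Q\phi_x\|^2=\rho\,(1-e^{-D_\infty})$. The positive semidefinite kernel $\langle\phi_x,Q\phi_{x'}\rangle$ equals $\rho^{(1)}$ minus a positive rank-one kernel. Its trace is therefore at least $N(1-n_1)$. This proves (6). ∎

## Appendix D: Proof of Theorem 3

We show that the number of atoms near $x_0$ fluctuates much less than a Poisson variable. The loss of one atom there can then be distinguished from a loss near $-x_0$.

Put $M=m(x_0)$, $K=\sqrt M/g$ and $w=\sqrt{K/M}$. For large $C_*$, the number $K\ge C_*^{1/2}$ is large and $Rw/M\le C_*^{-5/4}$ is small. Also $M\ge C_*R^{2/3}$, because $R^{2/3}$ is a weighted geometric mean of the two terms in $M_*$. The interval $[x_0-2w,x_0+2w]$ thus lies in $(0,R)$ and has $M/2\le m\le2M$. By Lemma 3, its mass is at most $CK^{3/2}$.

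Let $0\le f\le1$ be a fixed smooth bump, rescaled to $J=[x_0-w,x_0+w]$. Define

$$
F=f^2,\qquad X=\sum_jF(z_j),\qquad X_0=\frac1g\int Fm\asymp K^{3/2}.
$$

### 1. Upper bound on the mean

Let $\ell=1/(20\sqrt M)$ and $\omega=F/m$. A bar denotes the moving average over a centered interval of length $\ell$. Apply Lemma 2 to the box centered at $y$, with $a=m(y)$. Multiply by $\omega(y)/\ell$ and integrate over $y$. Combining the result with (9) for $\zeta^2=\bar\omega$ gives

$$
2\int\bar F\rho-X_0\le\int\Big(m\bar\omega+\frac{2g}\ell\bar\omega+\zeta'^2\Big)\rho .
$$

By Taylor's formula, $\bar F$ and $m\bar\omega$ both equal $F+O(\ell^2/w^2)=F+O(1/K)$. Moreover $g\bar\omega/\ell\le C/K$. By Cauchy–Schwarz, $\zeta'^2$ is at most the moving average of $[(\sqrt\omega)']^2$, which is at most $C/K$. Hence

$$
\mathbb EX\le X_0+C\sqrt K . \tag{20}
$$

### 2. Downward fluctuations

Add $q=\lceil\sqrt K\rceil$ atoms, using the trial state $W(z)\Psi_N(z)\prod_{i\le q}f(x_i)$. Since $E_{N+q}\ge E_N+q\mu$ and $\int f^4\le\|f\|^2$, we obtain

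$$
\mathbb E\big[W^2(X_1-X)\big]\le\frac{\|f\|^2}{2qg}\,\mathbb E|\nabla W|^2,\qquad
X_1=X_0-\frac{\|f'\|^2}{2g}-\frac q2 .
$$

Because $gw=K^{-1/2}$, we have $X_1\ge X_0-C\sqrt K$. Choose $W=(X_1-X)_+$. Then $\mathbb E|\nabla W|^2\le\int F'^2\rho\le CK^{3/2}/w^2$, and so $\mathbb EW^3\le CK^{3/2}$. Together with (20), this gives

$$
\mathbb E|X-X_0|\le C\sqrt K . \tag{21}
$$

### 3. Detecting the missing atom

Let $\sigma=C_1\sqrt K$. By (21) and Markov's inequality, we can choose $C_1$ so that the event

$$
\Omega=\{|X-X_0|\le\sigma,\ \ N_J\le C_1K^{3/2}\}
$$

has probability at least $\frac12$. Put $h(s)=\tanh[(s-X_0)/\sigma]$. Let $\langle h\rangle_x$ be the expectation of $h(X)$ in the state $\chi_x$, and let $X'=\sum_jF(-z_j)$. Since $\rho$ is even and $J$ is disjoint from $-J$,

$$
\int F\rho\,\big(\langle h\rangle_{-x}-\langle h\rangle_x\big)dx
=\mathbb E\big[(X'-X)h(X)\big]+\mathbb E\sum_jF(z_j)\big[h(X)-h(X-F(z_j))\big].
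$$

The first term is at least $-C\sqrt K$, by (21) and reflection symmetry. The sum in the second term is always nonnegative. On $\Omega$, it is at least

$$
\frac c\sigma\sum_jF(z_j)^2\ge\frac{cX^2}{\sigma N_J}\ge cK .
$$

For large $K$, the right side of the identity is therefore at least $cK$. On the left, $|\langle h\rangle_{-x}-\langle h\rangle_x|\le2\|\chi_x-\chi_{-x}\|$. Cauchy–Schwarz and $\int_J\rho\le CK^{3/2}$ now give

$$
\int_J\rho\,\|\chi_x-\chi_{-x}\|^2dx\ge c\sqrt K . \tag{22}
$$

Thus $\|\chi_x-\chi_{-x}\|^2\ge c/K$ for some $x\in J$. Both $\chi_0$ and $\Psi_{N-1}$ are reflection invariant, so each is equidistant from $\chi_x$ and $\chi_{-x}$. Each is therefore at distance at least $\frac12\|\chi_x-\chi_{-x}\|$ from $\chi_x$. By (3), the first assertion follows.

If $m(3R/4)\ge M_*$, sum (22) over disjoint windows centered in $[R/2,3R/4]$. Here $K\asymp R/g$ and $w\asymp(gR)^{-1/2}$, so

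$$
\int\|\phi_x-\phi_{-x}\|^2dx\ge cR^2 .
$$

The leading natural orbital is even, because $\rho^{(1)}$ is pointwise positive and reflection symmetric. Expanding $\phi_x$ in natural orbitals shows that the left side is at most $4N(1-n_1)$. ∎
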